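# Adaptive estimation of a multivariate density under conditional independence hypotheses: the minimax exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation, under $\mathbb L_1$-loss, of a $\beta$-Hölder density on $[0,1]^d$ that satisfies a list of conditional independence relations and is allowed to vanish. The setting includes the pairwise, local and global Markov properties of any undirected graph. We find the minimax exponent for every such list and every $\beta>0$. The number of observations needed to reach accuracy $\delta$ is $\delta^{-\max\{2+\omega/\beta,\;1+\lambda\}+o(1)}$, where $\omega$ is the clique number and $\lambda$ is the value of an extremal problem for the entropies of $d$ discrete random variables. A single estimator attains this exponent without knowing the list or the smoothness. It is obtained from a selection rule for which we prove an oracle inequality. The main tool is a reconstruction argument: most values of such a density are products and quotients of a few of its values, taken at points that form an erasure-correcting code.

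## 1. Introduction

Let $X_1,\dots,X_n$, $n\ge3$, be independent random vectors in $[0,1]^d$ with a common Lebesgue density $f$. We write $P_f$ for the law of $X_1$, $P_n$ for the empirical measure and $\mathbb E_f$ for the expectation. The quality of an estimator $\widehat f$ is measured by the risk
$$
\mathcal R_n[\widehat f,f]:=\mathbb E_f\|\widehat f-f\|_1 .
$$

Independence is one of the classical remedies for the curse of dimensionality. Lepski [13] and Rebelles [19] showed, for the sup-norm and the pointwise loss respectively, that when $f$ is a product over blocks of coordinates the rate is that of the worst block. Their estimators do not need to know the blocks, and they need no lower bound on $f$. The present paper treats conditional independence at the same level of generality.

*Minimax estimation.* For a class $\Sigma$ of densities put
$$
\mathcal R_n[\widehat f,\Sigma]:=\sup_{f\in\Sigma}\mathcal R_n[\widehat f,f],\qquad \varphi_n(\Sigma):=\inf_{\widehat f}\mathcal R_n[\widehat f,\Sigma].
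$$
We call $\gamma$ the *minimax exponent* of $\Sigma$ if $\varphi_n(\Sigma)=n^{-\gamma+o(1)}$.

*Smoothness assumption.* Let $\beta>0$ and let $\beta_0$ be the largest integer strictly less than $\beta$. The class $\mathbb H(\beta,L)$ consists of the functions on $[0,1]^d$ whose partial derivatives of order at most $\beta_0$ are bounded by $L$, those of order $\beta_0$ being $(\beta-\beta_0)$-Hölder with constant $L$ for the sup-distance. Without further assumptions the exponent is $\beta/(2\beta+d)$.

*Structural assumption.* Put $V:=\{1,\dots,d\}$ and $\overline A:=V\setminus A$. A *structure* $\mathfrak I$ is a set of pairs $\{A,B\}$ of disjoint non-empty subsets of $V$. Whenever a pair is under discussion, $S$ denotes $V\setminus(A\cup B)$. We assume that, for each pair, the coordinates in $A$ and those in $B$ are independent given the coordinates in $S$. For a continuous density this means that
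$$
f(x_A,x_B,x_S)\,f(y_A,y_B,x_S)=f(y_A,x_B,x_S)\,f(x_A,y_B,x_S)\qquad\forall x,y,\ \ \forall\{A,B\}\in\mathfrak I. \tag{1}
$$
Let $\Sigma(\mathfrak I,\beta,L)$ be the set of densities in $\mathbb H(\beta,L)$ satisfying (1). Let $\omega=\omega(\mathfrak I)$ be the largest size of a set $K\subseteq V$ that meets at most one member of each pair.

The hypothesis of [13, 19] corresponds to the pairs $\{I,\overline I\}$, where $I$ runs over the blocks. A graph $G$ on $V$, with neighbourhoods $N(v)$, defines three structures (see Lauritzen [12]):

- *pairwise*: the pairs $\{\{u\},\{v\}\}$ with $u,v$ non-adjacent;
- *local*: the pairs $\{\{v\},\,V\setminus(N(v)\cup\{v\})\}$;
- *global*: all pairs $\{A,B\}$ with no edge between $A$ and $B$.

In each case $\omega$ is the clique number of $G$.

For positive densities the three properties are equivalent, and the Hammersley–Clifford theorem factorizes $f$ over the cliques. For Lipschitz densities bounded away from zero, Vandermeulen, Tai and Aragam [23] obtained the exponent $1/(2+\omega)$. Kwon, Kim, Ohn and Chae [11] obtained $\beta/(2\beta+\omega)$ for factorizable densities; see also Bos and Schmidt-Hieber [3]. Trees and forests were treated by Liu et al. [14] and by Györfi, Kontorovich and Weiss [9].

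When $f$ may vanish, the factorization fails [7, 10, 17]. The closest earlier result for general graphs is that of Vandermeulen, Tai and Aragam [22]. For Lipschitz densities with the global property they proved the upper bound $n^{-1/(2+r)}$, up to logarithms, where $r\ge\omega$ is a parameter they call the resilience of $G$. To our knowledge, the minimax exponent of a given graph has remained unknown.

We determine it for every structure. Let $H$ denote Shannon entropy and put
$$
\lambda=\lambda(\mathfrak I,\beta):=\sup_Z\ \frac{H(Z)}{\beta\max_vH(Z_v)+\sum_vH(Z_v)-H(Z)} . \tag{2}
$$
The supremum is over non-constant, finitely valued random vectors $Z=(Z_v)_{v\in V}$ such that, for every $\{A,B\}\in\mathfrak I$, either $H(Z_A\mid Z_S)=0$ or $H(Z_B\mid Z_S)=0$. We prove that, for $L$ large enough, the minimax exponent of $\Sigma(\mathfrak I,\beta,L)$ is
$$
\gamma=\gamma(\mathfrak I,\beta):=\min\Big\{\frac{\beta}{2\beta+\omega},\ \frac1{1+\lambda}\Big\}. \tag{3}
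$$
The first term is the cost of estimating a function of $\omega$ variables. The second is the cost of the zeros of $f$.

*Adaptive minimax estimation.* One estimator attains (3) for all $\mathfrak I$, $\beta$ and $L$. Its selection rule follows the form of that of Rebelles [19], which continues Lepski [13] and Goldenshluger and Lepski [8]. The structure is chosen by comparing candidates two at a time, through an auxiliary quantity built from both and a sum of two majorants.

The candidates are built using the product identity (1), solved for $f(x)$. It requires a non-zero denominator, and the new work lies in counting the points at which no suitable denominator is available.

*Organization of the paper.* Section 2 contains the selection rule and the oracle inequality. Section 3 gives the minimax and adaptive results and evaluates (3) for graphs. Section 4 compares them with earlier work. The main proofs are in Section 5, and three technical ones are in the Appendix.

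## 2. Selection rule and oracle-type inequality

### 2.1. Chains of approximations

Put $N:=\lceil\log_2n\rceil$. A *chain* is a sequence $g=(g_1,\dots,g_N)$ of non-negative Borel functions with $\int g_N\le1$. We set $g_0:=0$ and
$$
E_j(g):=\{x: g_j(x)\ne g_{j-1}(x)\}.
$$
The candidate estimator is $g_N$. In a useful chain the later corrections are complicated but are made on sets of small probability.

Let $\Theta$ be a finite set. For $\vartheta\in\Theta$ let $\mathfrak G_\vartheta$ be a finite non-empty set of chains, and let $n_j(\vartheta)$ be the number of distinct initial segments $(g_1,\dots,g_j)$ that occur in it. Denote by $\mathfrak G$ the disjoint union of these sets.

### 2.2. Auxiliary statistics and majorants

For $g\in\mathfrak G_\vartheta$ define
$$
H_j(g):=\ln\big(2nN|\Theta|\,n_j(\vartheta)\big),\qquad 
\mathcal U(g):=10\sum_{j=1}^N\Big\{\sqrt{\frac{2^{-j}H_j(g)}n}+\frac{H_j(g)}n\Big\}.
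$$
Two chains are compared through
$$
\widehat D(g,g'):=\int s\,g_N-P_ns,\qquad s:=\operatorname{sign}(g_N-g_N').
$$
This is the usual test function for the $\mathbb L_1$-loss (Yatracos [24], Devroye and Lugosi [6]). Note that
$$
\widehat D(g,g')+\widehat D(g',g)=\|g_N-g'_N\|_1. \tag{4}
$$
The selection runs over the random set
$$
\widehat{\mathfrak G}:=\big\{g\in\mathfrak G:\ P_n(E_j(g))\le3\cdot2^{-j}+2H_j(g)/n,\ \ j=1,\dots,N\big\}.
$$

### 2.3. Selection rule

For $g\in\widehat{\mathfrak G}$ put
$$
\widehat\Delta(g):=\max_{g'\in\widehat{\mathfrak G}}\big[\widehat D(g,g')-\mathcal U(g')\big]_+,\qquad 
\widehat g:=\mathop{\rm argmin}_{g\in\widehat{\mathfrak G}}\big\{\widehat\Delta(g)+\mathcal U(g)\big\}. \tag{5}
$$
Ties are broken by a fixed order. Our estimator is $\widehat f_n:=\widehat g_N$, with $\widehat f_n:=0$ if $\widehat{\mathfrak G}$ is empty.

### 2.4. Oracle-type inequality

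Let $\mathfrak G(f)$ be the set of $g\in\mathfrak G$ such that $P_f(E_j(g))\le2^{1-j}$ for all $j$.

**Theorem 1.** *For every density $f$ and every $g\in\mathfrak G(f)$,*
$$
\mathcal R_n[\widehat f_n,f]\le3\|g_N-f\|_1+4\,\mathcal U(g)+4/n .
$$

The complexity of the $j$th correction enters the leading term of $\mathcal U$ with the weight $2^{-j}$. This weight is needed to obtain the second term of (3).

## 3. Minimax and adaptive minimax estimation

### 3.1. Codes associated with a structure

A *code* is a non-empty subset $\mathcal C$ of a product $\prod_{v\in V}\mathcal A_v$ of finite alphabets. Put
$$
k(\mathcal C):=\max_v|\mathcal A_v|,\qquad \mu(\mathcal C):=|\mathcal C|\Big/\prod_v|\mathcal A_v| .
$$
We say that $S$ *determines* $A$ if any two words that agree on $S$ also agree on $A$.

**Definition 1.** $\mathcal C$ is an *$\mathfrak I$-code* if, for each $\{A,B\}\in\mathfrak I$, the set $S$ determines $A$ or determines $B$.

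Every probability distribution on an $\mathfrak I$-code satisfies the relations in $\mathfrak I$. The structure therefore gives no help in estimating the weights of its words. For $|\mathcal C|\ge2$ put
$$
\lambda_{\mathcal C}:=\frac{\ln|\mathcal C|}{\beta\ln k(\mathcal C)+\ln(1/\mu(\mathcal C))}.
$$

**Proposition 1.** *$\lambda$ is the supremum of $\lambda_{\mathcal C}$ over all $\mathfrak I$-codes with at least two words.*

Consequently, every $\mathfrak I$-code satisfies
$$
|\mathcal C|\le\big(k(\mathcal C)^\beta/\mu(\mathcal C)\big)^\lambda . \tag{6}
$$
Moreover,
$$
\omega/\beta\le\lambda\le d/\beta. \tag{7}
$$
The upper bound follows from $|\mathcal C|\le k(\mathcal C)^d$. For the lower bound, take the full product with binary alphabets on a set $K$ as in the definition of $\omega$, and one-letter alphabets elsewhere.

### 3.2. Minimax results

**Theorem 2.** *There is $L_0=L_0(d,\beta)$ such that the following holds for every structure $\mathfrak I$ and every $L\ge L_0$, with $\Sigma=\Sigma(\mathfrak I,\beta,L)$.*

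(i) $\displaystyle\liminf_{n\to\infty}n^{\beta/(2\beta+\omega)}\varphi_n(\Sigma)>0$.

(ii) $\displaystyle\liminf_{n\to\infty}n^{1/(1+\lambda_{\mathcal C})}\varphi_n(\Sigma)>0$ *for every $\mathfrak I$-code $\mathcal C$ with $|\mathcal C|\ge2$.*

A condition on $L$ is natural, since for $L$ close to $1$ all densities of the class are bounded away from zero.

The next result shows that codes are the only obstruction. It is the core of the paper.

**Proposition 2.** *Let $L\ge1$ and $\varepsilon>0$. There is $C=C(d,\beta,L,\varepsilon)$ such that, for all $m,\theta\in(0,1]$, one can find a finite set $\Phi$ of continuous functions with*
$$
\ln|\Phi|\le C\,(m\theta)^{-\varepsilon}\,m^{-\lambda}\,\theta^{-\omega/\beta}
$$
*and the following property: for every $f\in\Sigma(\mathfrak I,\beta,L)$ there is $\phi\in\Phi$ such that*
$$
0\le\phi\le f,\qquad P_f\{\phi<(1-\theta)f\}\le m. \tag{8}
$$

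### 3.3. Adaptive estimation

Fix an enumeration of the triples $(\mathfrak I,\beta,L)$ with $\beta$ rational and $L$ a positive integer. Let $\Theta$ consist of the $\vartheta=(\mathfrak I,\beta,L,M)$ in which the triple is one of the first $n$ and $M\in\{1,\dots,N\}$.

Given $\vartheta$, put $\delta:=2^{-M}$ and $\theta_j:=2^j\delta$. For $j\le M$ let $\Phi_j$ be a set of smallest cardinality with property (8) for $m=2^{-j}$ and $\theta=\theta_j$. To each $f\in\Sigma(\mathfrak I,\beta,L)$ attach functions $\phi_j\in\Phi_j$ satisfying (8), and define
$$
g_j:=\begin{cases}\phi_j&\text{on }\{g_{j-1}<(1-\theta_j)\phi_j\},\\ g_{j-1}&\text{elsewhere},\end{cases}\quad j\le M;\qquad g_j:=g_M,\quad j>M. \tag{9}
$$
Since $g_N\le f$, this is a chain. Let $\mathfrak G_\vartheta$ be the finite set of chains obtained in this way, and let $\widehat f_n$ be given by (5). It depends only on $d$ and the data.

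**Theorem 3.** *For every structure $\mathfrak I$ and all $\beta>0$, $L\ge1$, $\varepsilon>0$,*
$$
\limsup_{n\to\infty}\ n^{\gamma(\mathfrak I,\beta)-\varepsilon}\,\mathcal R_n\big[\widehat f_n,\Sigma(\mathfrak I,\beta,L)\big]<\infty .
$$

Theorems 2 and 3 and Proposition 1 give the announced result.

**Corollary 1.** *For every $\mathfrak I$, every $\beta>0$ and every $L\ge L_0$,*
$$
\lim_{n\to\infty}\frac{\ln\varphi_n(\Sigma(\mathfrak I,\beta,L))}{\ln n}=-\gamma(\mathfrak I,\beta),
$$
*and $\widehat f_n$ attains this exponent on all these classes at once. In particular, the exponent equals $\beta/(2\beta+\omega)$ if and only if $\lambda\le1+\omega/\beta$.*

### 3.4. The three Markov properties of a graph

Write $\gamma_{\rm pair}\le\gamma_{\rm loc}\le\gamma_{\rm glob}$ for the values of (3) associated with a graph $G$. The first has a closed form.

For a clique $K$, possibly empty, let $\tau_K$ be the minimum of $\sum_{v\notin K}y_v$ over all $y\ge0$ such that $y_u+y_v\ge1$ for distinct non-adjacent $u,v\notin K$. Put $\tau:=\min_K\tau_K$.

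**Proposition 3.** *For every graph,*
$$
\gamma_{\rm pair}=\min\Big\{\frac\beta{2\beta+\omega},\ \frac{\beta+1}{\beta+d-\tau},\ \frac{\beta+2}{\beta+d}\Big\}.
$$

The local property leads to a known problem of information theory. A *storage code* on $G$ is a code in which $N(v)$ determines $v$ for every vertex $v$. The storage capacity $\operatorname{Cap}(G)$ is the supremum of $\log_k|\mathcal C|$ over storage codes whose alphabets all have the same size $k\ge2$. It equals $d$ minus the broadcast rate of index coding on $G$; see Mazumdar [16].

Let $\rho(G)$ be the supremum of $\ln|\mathcal C|/\ln(1/\mu(\mathcal C))$ over storage codes with arbitrary alphabets and $|\mathcal C|\ge2$, with $\rho(G):=0$ if there are none. Let $G[m]$ be obtained from $G$ by replacing each vertex with $m$ pairwise non-adjacent copies.

**Proposition 4.** *For every graph,*
$$
\gamma_{\rm loc}(G)\ \ge\ \min\Big\{\frac\beta{2\beta+\omega},\ \frac1{1+\rho(G)}\Big\}\ =\ \lim_{m\to\infty}\gamma_{\rm loc}(G[m]).
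$$
*If $G$ is vertex-transitive, then $1/(1+\rho(G))=1-\operatorname{Cap}(G)/d$.*

**Example 1.** Let $G$ be a disjoint union of $r\ge2$ cliques of size $q\ge2$.

The global property is the independence hypothesis of [13, 19]. In a code for it at most one block is non-constant, so $\lambda=q/\beta$ and $\gamma_{\rm glob}=\beta/(2\beta+q)$.

Consider now a code for the local property. If some vertex is not determined by its neighbours, then these neighbours determine all the other blocks, and $\lambda_{\mathcal C}\le q/\beta$. Otherwise, let $\sigma$ be the sum over the blocks of the logarithm of the largest alphabet size in the block. Then
$$
\ln(1/\mu)\ge\sigma,\qquad \ln|\mathcal C|\le(q-1)\sigma,\qquad \sigma\le r\ln k .
$$
Hence $\lambda_{\mathcal C}\le(q-1)r/(\beta+r)$, with equality for the binary code having one parity check per block. Therefore
$$
\gamma_{\rm loc}=\min\Big\{\frac\beta{2\beta+q},\ \frac{\beta+r}{\beta+rq}\Big\}.
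$$
For $\beta=q=4$ and $r=10$ we get $\gamma_{\rm glob}=1/3$, $\gamma_{\rm loc}=7/22$ and $\gamma_{\rm pair}=3/22$. The three properties, equivalent for positive densities, thus have three different exponents.

**Example 2.** Let $G$ be the complement of a cycle of odd length $d\ge5$, so that $\omega=(d-1)/2$. Its broadcast rate is $d/\omega$ (Blasiak, Kleinberg and Lubetzky [2]). The graphs $G[m]$ have no induced pair of disjoint edges, so their local and global properties coincide (Matúš [15]). Proposition 4 gives
$$
\lim_{m\to\infty}\gamma_{\rm glob}(G[m])=\min\{\beta/(2\beta+\omega),\,1/\omega\}.
$$

## 4. Discussion: comparison with earlier results

*Graph resilience.* The bound of [22] concerns $\beta=1$ and the global property. It is optimal for the worst graph of a given resilience, but it need not be optimal for a given graph. Corollary 1 gives the exponent of each graph, for all $\beta$ and for each of the three properties.

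The difference can be large. On the square grid without diagonals, each of the two colour classes of a storage code is determined by the other, so $\rho\le1$. Proposition 4 then gives the exponent $1/4$ at $\beta=1$, whatever the size of the grid. The exponent obtained for grids in [22] tends to zero as the grid grows.

*Positivity.* The last assertion of Corollary 1 is a necessary and sufficient condition for the exponent of [11, 23] to survive when neither positivity nor factorization is assumed.

*The form of the answer.* Formula (2) is variational. Any linear information inequality can be used to bound $\lambda$ from above, and any code bounds it from below. An explicit formula valid for all graphs would, by Proposition 4, also give the storage capacity of every vertex-transitive graph. Indeed, this capacity is at least $d/2$ when there is an edge, and one can let $\beta\to\infty$ after $m\to\infty$.

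*Limitations.* We identify the exponent and leave the factor $n^{o(1)}$ undetermined. The dimension is fixed, and the constants grow quickly with it. The estimator searches over very large finite sets and is not meant for computation.

## 5. Proofs of main results

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend only on $d,\beta,L$ and on the auxiliary parameters $\varepsilon$ and $J$.

### 5.1. Oracle-type inequality: proof of Theorem 1

We use Bernstein's inequality in the following form (see [4], Chapter 2). If $|\zeta|\le b$ and $u>0$, then with probability at least $1-2e^{-u}$,
$$
|(P_n-P_f)\zeta|\le\sqrt{2u\,P_f\zeta^2/n}+2bu/(3n). \tag{10}
$$

(1) For $g,g'\in\mathfrak G$ put
$$
\zeta_j:=\operatorname{sign}(g_j-g'_j)-\operatorname{sign}(g_{j-1}-g'_{j-1}).
$$
This function depends only on the initial segments of length $j$. It is bounded by $2$ and vanishes outside $E_j(g)\cup E_j(g')$.

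Apply (10) to each $\mathbf 1_{E_j(g)}$ with $u=H_j(g)$, and to each $\zeta_j$ with $u=H_j(g)+H_j(g')$. For fixed $j$, the sum of $e^{-H_j}$ over all $\vartheta$ and all initial segments equals $1/(2nN)$. Hence all these inequalities hold on an event of probability at least $1-2/n$. We work on this event.

(2) For $E=E_j(g)$, inequality (10) gives
$$
|P_n(E)-P_f(E)|\le P_f(E)/2+5H_j(g)/(3n).
$$
It follows that $\mathfrak G(f)\subseteq\widehat{\mathfrak G}$, and that $P_f(E_j(g))\le6\cdot2^{-j}+8H_j(g)/n$ for every $g\in\widehat{\mathfrak G}$.

Let $g,g'\in\widehat{\mathfrak G}$ and $u=H_j(g)+H_j(g')$. Then $P_f\zeta_j^2\le48\cdot2^{-j}+32u/n$, so
$$
|(P_n-P_f)\zeta_j|\le10\big\{\sqrt{2^{-j}u/n}+u/n\big\}.
$$
Summing over $j$ gives $|(P_n-P_f)s|\le\mathcal U(g)+\mathcal U(g')$ for $s=\operatorname{sign}(g_N-g_N')$. Therefore
$$
\widehat\Delta(g)\le\|g_N-f\|_1+\mathcal U(g),\qquad g\in\widehat{\mathfrak G}.
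$$

(3) Let $g\in\mathfrak G(f)$. By (4) and (5),
$$
\|\widehat g_N-g_N\|_1\le\widehat\Delta(\widehat g)+\mathcal U(g)+\widehat\Delta(g)+\mathcal U(\widehat g)\le2\{\widehat\Delta(g)+\mathcal U(g)\}\le2\|g_N-f\|_1+4\,\mathcal U(g).
$$
Outside the event of step (1) the loss is at most $2$. The theorem follows. ∎

### 5.2. Lower bound for minimax estimation

#### 5.2.1. Auxiliary result

We use Assouad's lemma (see Tsybakov [21], Section 2.7) in the following form.

**Lemma 1.** *Let $f_\sigma\in\Sigma$, $\sigma\in\{0,1\}^T$, and let $Q_1,\dots,Q_T$ be disjoint sets. Suppose that the restriction of $f_\sigma$ to $Q_i$ depends only on $\sigma_i$, and that its two versions are at $\mathbb L_1$-distance at least $b$. Suppose also that the total variation distance between $P_{f_\sigma}^{\otimes n}$ and $P_{f_{\sigma'}}^{\otimes n}$ is at most $1/2$ whenever $\sigma,\sigma'$ differ in one place. Then $\varphi_n(\Sigma)\ge Tb/4$.*

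#### 5.2.2. Proof of Theorem 2

(1) Let $K$ be as in the definition of $\omega$. Any function of $x_K$ alone satisfies (1). Divide $[0,1]^K$ into cubes of side $h$ with lower corners $z_i$. Take a non-zero smooth $\psi$, compactly supported in $(0,1)^K$, with $\int\psi=0$, and put
$$
f_\sigma(x):=1+ch^\beta\sum_i\sigma_i\,\psi\big((x_K-z_i)/h\big).
$$
For small $c$ and $L\ge2$ these densities belong to the class. We have $T=h^{-\omega}$ and $b\asymp h^{\beta+\omega}$. The Kullback–Leibler divergence between neighbouring $n$-samples is at most $Cnh^{2\beta+\omega}$. Choosing $h$ to be a small multiple of $n^{-1/(2\beta+\omega)}$, we obtain (i) from Pinsker's inequality and Lemma 1.

(2) Let $\mathcal C$ be an $\mathfrak I$-code with $|\mathcal C|\ge2$. Deleting unused letters cannot decrease $\lambda_{\mathcal C}$, so we assume that all letters are used. Write $\mathcal A_v=\{1,\dots,k_v\}$, $k=k(\mathcal C)$ and $V_1:=\{v:k_v\ge2\}$. Take a smooth probability density $\psi$ compactly supported in $(0,1)$, and put
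$$
\Psi_z(x):=\prod_{v\in V_1}2k_v\,\psi(2k_vx_v-z_v+1),\quad z\in\mathcal C;\qquad \Psi_*(x):=\prod_{v\in V_1}2\psi(2x_v-1).
$$
These are probability densities with disjoint supports. With $b:=k^{-\beta}/\prod_vk_v$, define
$$
f_\sigma:=\Big(1-b\sum_z\sigma_z\Big)\Psi_*+b\sum_z\sigma_z\Psi_z,\qquad\sigma\in\{0,1\}^{\mathcal C}.
$$
Since $b|\mathcal C|\le1$, each $f_\sigma$ is a density. The derivatives of order $i\le\beta_0+1$ of the last sum are bounded by $C(d,\beta)k^{i-\beta}$. Hence $f_\sigma\in\mathbb H(\beta,L_0)$ for some $L_0=L_0(d,\beta)\ge2$.

(3) We check (1). Let $\{A,B\}\in\mathfrak I$, and suppose that $S$ determines $A$.

If $S\cap V_1=\varnothing$, then $z_A$ is constant on $\mathcal C$. So $A\cap V_1=\varnothing$, and $f_\sigma$ does not depend on $x_A$.

Otherwise fix $x_S$. The terms of $f_\sigma$ that do not vanish identically in $(x_A,x_B)$ are either $\Psi_*$ alone, or some $\Psi_z$ with a common value of $z_S$, and hence of $z_A$. In both cases $f_\sigma$ is a function of $x_A$ times a function of $x_B$.

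(4) Neighbouring densities are at total variation distance $b$. Lemma 1 therefore gives, for $n\le1/(2b)$,
$$
\varphi_n(\Sigma)\ge b|\mathcal C|/4=b^{1/(1+\lambda_{\mathcal C})}/4 .
$$
The power $\mathcal C^s$, with alphabets $\mathcal A_v^s$, is again an $\mathfrak I$-code using all its letters. It has the same $\lambda_{\mathcal C}$, and $b$ is replaced by $b^s$. Take the smallest $s$ with $b^s\le1/(2n)$. Then $b^s\ge b/(2n)$, and (ii) follows. ∎

### 5.3. Reconstruction of a density from few values

Throughout this section $f\in\Sigma(\mathfrak I,\beta,L)$.

#### 5.3.1. Auxiliary results

Lemmas 2 and 3 are proved in the Appendix.

**Lemma 2.** *There is $c_0\in(0,L^{-1/\beta}]$ with the following property. Let $Q\subseteq[0,1]^d$ be a cube, or a segment parallel to an axis, of side $s$. If $x\in Q$ and $s\le c_0f(x)^{1/\beta}$, then $Q$ contains a cube (respectively a segment) of side $c_0s$ on which $f\ge f(x)/2$.*

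Fix integers $J\ge1$ and $p\ge2$, and put
$$
k:=p^J,\qquad \Omega:=\{1/k,2/k,\dots,1\}^V,\qquad \ell:=\ln\big(2(2k)^d\big),\qquad R:=2(16dp\ell)^d .
$$
A *box* is a product $\Lambda=\prod_v\Lambda_v\subseteq\Omega$ such that, for some $j_v\in\{0,\dots,J\}$, the set $\Lambda_v$ has exactly one point in each interval $((i-1)p^{-j_v},ip^{-j_v}]$, $1\le i\le p^{j_v}$. We write $\Lambda_A:=\prod_{v\in A}\Lambda_v$.

If $j_v\ge1$, a *$v$-thinning* of $\Lambda$ is a box contained in $\Lambda$ in which $j_v$ is lowered by one and the other factors are unchanged. It has $|\Lambda|/p$ points.

**Lemma 3.** *Let $\Lambda$ be a box, and consider at most $(2k)^d$ sets $W$, each contained in some $\Lambda_A$ and each with $|W|\ge R$. One can choose a $v$-thinning $\Lambda^v$ for every $v$ with $j_v\ge1$ so that each of these sets satisfies*
$$
|W\cap\Lambda^v_A|\ge|W|/(4dp)\quad\text{for some }v\in A\text{ with }j_v\ge1.
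$$

Random thinning plays here the role that random binning plays in the work of Slepian and Wolf [20]. The use of ratios of values of $f$ is classical; see Besag [1].

#### 5.3.2. Reconstruction on the grid

Put $a:=3^d(1+d/\beta)+d$, and note that $a$ does not depend on $J$.

**Proposition 5.** *Let $k^{-\beta}\le t\le L$ and $0<\mu\le1$. There are sets $\Gamma,D\subseteq\Omega$, depending on $f$, such that:*

(i) *$f\ge4^{-dJ}t$ on $\Gamma$, and $|\Gamma|\le C\ell R^a\,(k^\beta t)^{\omega/\beta}(t\mu)^{-\lambda}$;*

(ii) *$|D|\le C\ell^{2dJ+1}\mu\,k^d$;*

(iii) *if $g\ge0$ satisfies (1) and $|\ln g-\ln f|\le u$ on $\Gamma$, then $|\ln g-\ln f|\le3^{dJ}u$ on $\{x\in\Omega\setminus D:f(x)\ge t\}$.*

*Proof.* We shall use the following form of (1). If $\{A,B\}\in\mathfrak I$, and $x,x'$ differ only on $B$, with $f(x)f(x')>0$, then
$$
\frac{f(y_A,x_{\overline A})}{f(x)}=\frac{f(y_A,x'_{\overline A})}{f(x')}\qquad\forall y_A. \tag{11}
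$$

(1) *A tree of boxes.* For a box $\Lambda$, a point $x\in\Lambda$ with $f(x)>0$, and $A\subseteq V$, put
$$
W_A(x):=\{y_A\in\Lambda_A:\ f(y_A,x_{\overline A})\ge f(x)/2\}.
$$
Choose the thinnings $\Lambda^v$ by applying Lemma 3 to those of these sets that have at least $R$ elements. The *children* of $\Lambda$ are the boxes $\Lambda^v\cap\Lambda^w$, where $v=w$ is allowed.

Starting from $\Omega$, this produces a tree. Each step lowers $\sum_vj_v$, so the depth is at most $dJ$ and the tree has at most $C$ nodes.

A point $x$ of a box at depth $h$ is *active* if $f(x)\ge4^{-h}t$. An active point is *terminal* if
$$
\min\{|W_A(x)|,|W_B(x)|\}<R\qquad\text{for every }\{A,B\}\in\mathfrak I.
$$
For a terminal point, select in each pair one member $A$ with $|W_A(x)|<R$. Record also the number $\xi=2^i4^{-dJ}t$, $i\ge0$, for which $\xi\le f(x)<2\xi$. The terminal points of a box that have the same selection and the same $\xi$ form a *class*. Each box has at most $C\ell$ classes.

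A class $\mathcal C$ of the box $\Lambda$ is *dense* if $|\mathcal C|\ge\mu|\Lambda|$. We define $\Gamma$ as the union of the dense classes of all the boxes in the tree.

(2) *Every class is close to a code.* Let $\mathcal C$ be a dense class of $\Lambda$. Let $K$ be the set of coordinates that lie in no selected member. Then $|K|\le\omega$.

We first bound the sizes of the factors. Let $v\notin K$, let $A\ni v$ be selected, and let $x\in\mathcal C$. By Lemma 2, the line through $x$ in direction $v$ contains a segment of length $c_0^2\xi^{1/\beta}$ on which $f\ge f(x)/2$. This segment carries at least $c_0^2\xi^{1/\beta}|\Lambda_v|-2$ points of $\Lambda_v$, and they give distinct elements of $W_A(x)$. Hence
$$
|\Lambda_v|\le\kappa:=\lceil2Rc_0^{-2}\xi^{-1/\beta}\rceil,\qquad v\notin K. \tag{12}
$$

Next let $A$ be the selected member of the pair $\{A,B\}$, and fix $x^0\in\mathcal C$. We claim that $x_A$ takes fewer than $R$ values among the points $x\in\mathcal C$ with $x_S=x^0_S$.

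Put $\pi(y_A):=f(y_A,x^0_B,x^0_S)$. For each such $x$, identity (1) gives $\pi(x_A)>0$, and then (11) gives
$$
f(y_A,x_{\overline A})/f(x)=\pi(y_A)/\pi(x_A).
$$
Choose the point $x$ with the smallest $\pi(x_A)$. All the values in question belong to $W_A(x)$, which proves the claim.

(3) *Proof of* (i). By averaging, there is a value of $x_K$ for which the corresponding section $\mathcal C_0\subseteq\Lambda_{\overline K}$ of $\mathcal C$ satisfies
$$
|\mathcal C_0|\ge|\mathcal C|/|\Lambda_K|\ge\mu|\Lambda_{\overline K}|.
$$
For each pair and each value of $x_S$, choose one of the fewer than $R$ possible values of $x_A$, uniformly and independently. Keep the points of $\mathcal C_0$ that agree with the choices for all pairs.

There are at most $3^d$ pairs, so each point is kept with probability at least $R^{-3^d}$. Some outcome therefore leaves a set $\mathcal C_1$ with $|\mathcal C_1|\ge R^{-3^d}|\mathcal C_0|$, in which $S\setminus K$ determines $A$ for every selected $A$.

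No selected member meets $K$. Hence $\mathcal C_1\times\{1,\dots,\kappa\}^K$ is an $\mathfrak I$-code. By (12) its alphabets have at most $\kappa$ letters, and it occupies a proportion at least $\mu R^{-3^d}$ of their product. Inequality (6) gives
$$
|\mathcal C_1|\,\kappa^{|K|}\le\big(\kappa^\beta R^{3^d}/\mu\big)^\lambda .
$$
We also have $|\mathcal C|\le k^{|K|}R^{3^d}|\mathcal C_1|$ and $\xi^{-1/\beta}\le\kappa\le CR\,\xi^{-1/\beta}$. Using $\lambda\le d/\beta$, we obtain
$$
|\mathcal C|\le CR^a\,(k\xi^{1/\beta})^{|K|}(\xi\mu)^{-\lambda}.
$$
Since $\xi\ge ct\ge ck^{-\beta}$, we may replace $|K|$ by $\omega$. The exponent of $\xi$ is then $\omega/\beta-\lambda$, which is non-positive by (7), so we may replace $\xi$ by $t$. Summing over boxes and classes proves (i).

(4) *Proof of* (iii). We define *good* points by induction, starting from the leaves of the tree. An active point $x$ of a box is good in either of two cases:

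- it belongs to a dense class of that box;
- for some pair $\{A,B\}$ and some $y_A\in W_A(x)$, $y_B\in W_B(x)$, each of the points
$$
x^A:=(y_A,x_B,x_S),\qquad x^B:=(x_A,y_B,x_S),\qquad x^{AB}:=(y_A,y_B,x_S)
$$
is a good point of some child.

The other active points are *bad*. Let $D(\Lambda)$ be the set of bad points of $\Lambda$, and put $D:=D(\Omega)$.

If $g$ satisfies (1) and is positive at the three points above, then
$$
g(x)=g(x^A)\,g(x^B)/g(x^{AB}),
$$
and the same identity holds for $f$. By induction, $|\ln g-\ln f|\le3^{dJ-h}u$ at the good points of depth $h$. This proves (iii).

(5) *Proof of* (ii). Let $b_h$ be the largest value of $|D(\Lambda)|/|\Lambda|$ at depth $h$, with $b_h:=0$ if there is no box at that depth. Fix a box $\Lambda$ at depth $h$. Its bad terminal points lie in classes that are not dense, so there are at most $C\ell\mu|\Lambda|$ of them.

To count the other bad points, define for $\chi\ge0$ on $\Lambda$
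$$
T_A\chi(x):=\frac1{|W_A(x)|}\sum_{y_A\in W_A(x)}\chi(y_A,x_{\overline A})
$$
if $f(x)>0$, and $T_A\chi(x):=0$ otherwise. Fix $x_{\overline A}$ and list the corresponding points with $f>0$ in decreasing order of $f$. The $i$th point has $|W_A|\ge i$. The sum of $1/|W_A|$ over these points is thus at most $1+\ln k^d\le\ell$, and so
$$
\sum_{x\in\Lambda}T_A\chi(x)\le\ell\sum_{x\in\Lambda}\chi(x). \tag{13}
$$

Let $x$ be bad and not terminal. For some pair, both $W_A(x)$ and $W_B(x)$ have at least $R$ elements. Take $v\in A$ and $w\in B$ as given by Lemma 3. Draw $y_A$ and $y_B$ independently and uniformly from $W_A(x)\cap\Lambda_A^v$ and $W_B(x)\cap\Lambda^w_B$.

The points $x^A$, $x^B$ and $x^{AB}$ lie in $\Lambda^v$, $\Lambda^w$ and $\Lambda^v\cap\Lambda^w$ respectively. By (1), the value of $f$ at each of them is at least $f(x)/4$, so they are active there. Since $x$ is bad, one of them is bad for every draw. By (11), $W_B(x^A)=W_B(x)$. The union bound therefore gives
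$$
1\le4dp\,T_A\mathbf 1_{D(\Lambda^v)}(x)+4dp\,T_B\mathbf 1_{D(\Lambda^w)}(x)+(4dp)^2\,T_AT_B\mathbf 1_{D(\Lambda^v\cap\Lambda^w)}(x).
$$
Sum this over $x$, over the pairs and over $v\in A$, $w\in B$, and use (13). The three children have $|\Lambda|/p$, $|\Lambda|/p$ and $|\Lambda|/p^2$ points, so the powers of $p$ cancel. We obtain
$$
b_h\le C\ell\mu+C\ell^2b_{h+1}.
$$
Since $b_{dJ+1}=0$, assertion (ii) follows. ∎

#### 5.3.3. Proof of Proposition 2

(1) Choose $J$ so that $da/(J\beta)\le\varepsilon/2$. Put $t_i:=2^{i-1}m$ for $0\le i<I$, where $I$ is the smallest integer with $2^{I-1}m>L$. Then $I\le C\ln(2/m)$.

Fix $i$ and a small constant $c_1>0$. Let $p\ge2$ be the smallest integer such that $k=p^J$ satisfies $k^{-\beta}\le c_1\theta t_i$. Then $k^\beta\le C/(\theta t_i)$. Apply Proposition 5 with
$$
t=t_i/2,\qquad \mu=\frac{c_1m}{I\,\ell^{2dJ+1}\,t_i}.
$$
The *$i$th label* of $f$ consists of the set $\Gamma$ and the integers $\lfloor k^\beta\ln f(z)\rfloor$, $z\in\Gamma$.

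A point of $\Gamma$ together with its integer takes at most $k^C$ values. Also $R^a\le C\ell^{da}k^{da/J}$ and $k\le C(m\theta)^{-1/\beta}$. By Proposition 5(i), the logarithm of the number of possible $i$th labels is at most
$$
C\,[\ln(2/(m\theta))]^C\,(m\theta)^{-\varepsilon/2}\,\theta^{-\omega/\beta}\,m^{-\lambda}. \tag{14}
$$

(2) Let $g\in\Sigma(\mathfrak I,\beta,L)$ have the same $i$th label as $f$. Then $|\ln g-\ln f|\le k^{-\beta}$ on $\Gamma$. Both functions are bounded by $L$, so Proposition 5(iii) gives
$$
|g-f|\le3^{dJ}L\,k^{-\beta}\quad\text{on }\{z\in\Omega\setminus D:\ f(z)\ge t_i/2\}. \tag{15}
$$

Put $s:=(\beta_0+2)/(c_0k)$, and let $D_i$ be the set of points within sup-distance $s$ of $D$. If $c_1$ is small enough, then $s\le c_0t_i^{1/\beta}\le1$. By Proposition 5(ii), the volume of $D_i$ is then also at most $m/(4It_i)$.

Let $x\notin D_i$ satisfy $f(x)\ge t_i$, and take a cube $Q\subseteq[0,1]^d$ of side $s$ containing $x$. By Lemma 2, $Q$ contains a product grid with $\beta_0+1$ consecutive nodes of $\Omega$ on each axis, on which $f\ge t_i/2$. None of these nodes is in $D$, so (15) holds at all of them.

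The Taylor polynomial of $g-f$ at $x$, of degree $\beta_0$, differs from $g-f$ on $Q$ by at most $Ck^{-\beta}$. It is therefore bounded by $Ck^{-\beta}$ on that grid and, by Lagrange interpolation, at $x$. These constants do not depend on $c_1$. For small $c_1$ we conclude that
$$
|g(x)-f(x)|\le\theta t_i\qquad\text{if }f(x)\ge t_i\text{ and }x\notin D_i. \tag{16}
$$

(3) Group together the densities whose $I$ labels all coincide. Let $\Phi$ consist of the pointwise infima of the groups. These functions are continuous, because the class is equicontinuous. Summing (14) over $i$ gives the required bound on $\ln|\Phi|$.

Let $\phi$ be the infimum of the group of $f$. Then $0\le\phi\le f$. By (16), $\phi\ge(1-\theta)f$ on $\{t_i\le f<2t_i\}\setminus D_i$. Hence
$$
P_f\{\phi<(1-\theta)f\}\le P_f\{f<m/2\}+\sum_{i<I}2t_i\cdot\frac m{4It_i}\le m .\qquad∎
$$

### 5.4. Upper bound for adaptive estimation: proof of Theorem 3

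(1) Suppose first that $\beta$ is rational and $L$ is an integer. Let $M$ be the largest integer such that $\delta=2^{-M}$ satisfies $\delta^{-\varepsilon-1/\gamma}\le n$. For large $n$ we have $\vartheta=(\mathfrak I,\beta,L,M)\in\Theta$.

Let $g$ be the chain (9) attached to $f\in\Sigma(\mathfrak I,\beta,L)$. Put $B_j:=\{\phi_j<(1-\theta_j)f\}$, so that $P_f(B_j)\le2^{-j}$. The functions $g_j$ increase with $j$, do not exceed $f$, and satisfy $g_j\ge(1-\theta_j)\phi_j$ for $j\le M$. Thus
$$
g_j\ge(1-2\theta_j)f\quad\text{outside }B_j .
$$
Since $2\theta_j=\theta_{j+1}$ and $\phi_{j+1}\le f$, we get $E_{j+1}(g)\subseteq B_j$ for $j<M$. The sets $E_j(g)$ with $j>M$ are empty. Hence $g\in\mathfrak G(f)$.

The same inequality shows that $P_f\{1-g_N/f>2\theta_j\}\le2^{-j}$ for $j\le M$. As $\theta_M=1$,
$$
\|f-g_N\|_1=P_f(1-g_N/f)\le2\theta_1+\sum_{j=1}^{M-1}2\theta_{j+1}2^{-j}=4M\delta .
$$

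(2) Proposition 2 and (7) give
$$
H_j(g)\le CN\,\delta^{-\varepsilon-\omega/\beta}\,2^{(j\wedge M)(\lambda-\omega/\beta)} .
$$
Recall that $1/\gamma=\max\{2+\omega/\beta,\,1+\lambda\}$. Therefore
$$
2^{-j}H_j(g)\le CN\delta^{-\varepsilon}\max\{\delta^{-\omega/\beta},\delta^{1-\lambda}\}\le CNn\delta^2,
\qquad
H_j(g)\le CN\delta^{-\varepsilon-\lambda}\le CNn\delta .
$$
So $\mathcal U(g)\le CN^2\delta$. By Theorem 1, the risk is at most $C(\ln n)^2\,n^{-1/(\varepsilon+1/\gamma)}$, uniformly in $f$. Since $\varepsilon$ is arbitrary, the assertion follows in this case.

(3) In general, take a rational $\beta'\in(\beta_0,\beta]$. Then $\Sigma(\mathfrak I,\beta,L)\subseteq\Sigma(\mathfrak I,\beta',\lceil L\rceil)$. By (2), $\lambda(\mathfrak I,\beta')\le(\beta/\beta')\lambda(\mathfrak I,\beta)$, so $\gamma(\mathfrak I,\beta')\ge(\beta'/\beta)\gamma(\mathfrak I,\beta)$. It remains to take $\beta'$ close enough to $\beta$. ∎

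### 5.5. Evaluation of the exponent for graphs

#### 5.5.1. Proof of Proposition 3

We show that
$$
1+\lambda=\max\Big\{\frac{\beta+\omega}\beta,\ \frac{\beta+d-\tau}{\beta+1},\ \frac{\beta+d}{\beta+2}\Big\}.
$$

(1) Let $\mathcal C$ be a code for the pairwise structure, with $k=k(\mathcal C)\ge2$. Put $w_v:=\log_k|\mathcal A_v|\in[0,1]$ and $e:=\log_k(1/\mu(\mathcal C))$. Then
$$
1+\lambda_{\mathcal C}=\frac{\beta+\sum_vw_v}{\beta+e}.
$$
The vertices that are not determined by all the others form a clique $K$. For $v\notin K$ we have $w_v\le e$. If $u,v\notin K$ are non-adjacent, the other coordinates determine one of them and hence both, so $w_u+w_v\le e$. There are three cases.

- If $0<e\le1$, then $y_v=1-w_v/e$ is feasible for $\tau_K$. This gives $\sum_vw_v\le(1-e)\omega+e(d-\tau)$, which also holds for $e=0$.
- If $1\le e<2$, then $y_v=(1-w_v)/(2-e)$ is feasible. This gives $\sum_vw_v\le d-(2-e)\tau$.
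- If $e\ge2$, we use $\sum_vw_v\le d$.

A ratio of affine functions is monotone. The resulting bound on $1+\lambda_{\mathcal C}$ is thus largest at $e=0$, $1$ or $2$, which gives the three terms.

(2) The first term is a lower bound by (7). Let $\mathbb F$ be a finite field with at least $d$ elements.

For the third term, take distinct lines through the origin of $\mathbb F^2$ as alphabets and impose $\sum_vx_v=0$. Any two coordinates are determined by the others, and $\mu\ge|\mathbb F|^{-2}$. This gives $\lambda\ge(d-2)/(\beta+2)$.

For the second term, take $K$ with $\tau_K=\tau$ and an optimal $y$ with values in $\{0,\frac12,1\}$. Such a solution exists; see Nemhauser and Trotter [18]. Let $\mathcal A_v=\mathbb F^2$ for $v\in K$. For $v\notin K$, let $\mathcal A_v$ be a subspace of $\mathbb F^2$ of dimension $2(1-y_v)$, the lines being distinct. Impose $\sum_{v\notin K}x_v=0$.

The subspaces of two non-adjacent vertices outside $K$ intersect trivially, so this is a code for the pairwise structure. It has $k\le|\mathbb F|^2$, $\mu\ge|\mathbb F|^{-2}$ and $|\mathcal C|\ge|\mathbb F|^{2(d-\tau-1)}$. Hence $\lambda\ge(d-\tau-1)/(\beta+1)$. ∎

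#### 5.5.2. Proof of Proposition 4

(1) Let $\mathcal C$ be a code for the local structure, and let $K$ be the set of vertices not determined by their neighbours. For $u\in K$, the set $N(u)$ determines $V\setminus\{u\}$.

If $u,v\in K$ were distinct and non-adjacent, then $N(u)$ would determine $N(v)$, which determines $u$. This is a contradiction, so $K$ is a clique.

Fix $x_K$ at its most frequent value and reduce these alphabets to one letter. The result is a storage code with at least $|\mathcal C|\,k(\mathcal C)^{-\omega}$ words, and its value of $\mu$ is at least $\mu(\mathcal C)$. Hence
$$
\ln|\mathcal C|\le\omega\ln k(\mathcal C)+\rho(G)\ln(1/\mu(\mathcal C)).
$$
So $\lambda\le\max\{\omega/\beta,\rho(G)\}$, which gives the stated inequality.

(2) Merging the copies of each vertex turns a storage code on $G[m]$ into one on $G$. Thus $\rho(G[m])\le\rho(G)$, and the clique number is unchanged. Conversely, the product of $m$ copies of a storage code $\mathcal C$ on $G$ is a storage code on $G[m]$. Therefore, for the local structure of $G[m]$,
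$$
\lambda\ge\frac{m\ln|\mathcal C|}{\beta\ln k(\mathcal C)+m\ln(1/\mu(\mathcal C))}.
$$
Letting $m\to\infty$ and then taking the supremum over $\mathcal C$ identifies the limit.

(3) Let $G$ be vertex-transitive. The product of the images of $\mathcal C$ under all automorphisms of $G$ is a storage code with equal alphabet sizes and the same ratio $\ln|\mathcal C|/\ln(1/\mu)$. For alphabets of a common size $k$, this ratio is $u/(d-u)$ with $u=\log_k|\mathcal C|$. Hence $1+\rho(G)=d/(d-\operatorname{Cap}(G))$. ∎

## Appendix

### A.1. Proof of Proposition 1

If $Z$ is uniform on an $\mathfrak I$-code $\mathcal C$, it is admissible in (2), with $H(Z)=\ln|\mathcal C|$ and $H(Z_v)\le\ln|\mathcal A_v|$. So $\lambda\ge\lambda_{\mathcal C}$.

Conversely, let $Z$ be admissible. Admissibility depends only on the support, so by continuity we may assume that the probabilities are rational. Let $s$ be a multiple of their denominators. Let $\mathcal C$ be the set of sequences of length $s$ whose empirical distribution is the law of $Z$, and let $\mathcal A_v$ be the analogous set for $Z_v$. Then $\mathcal C$ is an $\mathfrak I$-code. By the method of types [5],
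$$
\ln|\mathcal C|=sH(Z)+o(s),\qquad \ln|\mathcal A_v|=sH(Z_v)+o(s).
$$
Hence $\lambda_{\mathcal C}$ tends to the ratio in (2) as $s\to\infty$. ∎

### A.2. Proof of Lemma 2

Let $P$ be the Taylor polynomial of $f$ at $x$ of degree $\beta_0$. If $c_0$ is small enough, then $|f-P|\le Cs^\beta\le f(x)/4$ on $Q$.

All norms on the polynomials of degree at most $\beta_0$ are equivalent. After rescaling, this shows that the gradient of $P$ along $Q$ is bounded by $Cs^{-1}\max_Q|P|$. For small $c_0$, it follows that
$$
|P|\ge\tfrac34\max_Q|P|\ge\tfrac34f(x)
$$
on a sub-cube (respectively a sub-segment) of side $c_0s$ containing a maximum point of $|P|$. There we have $f=|f|\ge f(x)/2$. ∎

### A.3. Proof of Lemma 3

Put $r:=16dp\ell$, so that $R=2r^d$. For each $v$ with $j_v\ge1$, split $\Lambda_v$ into consecutive groups of $p$ points. Keep one point of each group, uniformly and independently. This defines $\Lambda^v$.

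Fix one of the sets $W\subseteq\Lambda_A$. Call a point of $\Lambda_v$, $v\in A$, *heavy* if it is the $v$th coordinate of more than $|W|/r$ elements of $W$. Each coordinate has fewer than $r$ heavy points. So at most $r^d\le|W|/2$ elements of $W$ have only heavy coordinates.

Hence, for some $v\in A$, at least $|W|/(2d)$ elements of $W$ have a $v$th coordinate that is not heavy. In particular $j_v\ge1$. Let $Y$ be the number of these elements that lie in $\Lambda^v_A$.

The variable $Y$ is a sum, over the groups, of independent variables with values in $[0,|W|/r]$, and $\mathbb EY\ge|W|/(2dp)$. Chernoff's bound gives
$$
\mathbb P\{Y<|W|/(4dp)\}\le\exp\Big(-\frac{r\,\mathbb EY}{8|W|}\Big)\le e^{-\ell}=\frac1{2(2k)^d}.
$$
A union bound over the sets $W$ completes the proof. ∎
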